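\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hmargin=3cm,vmargin={3.5cm,4cm}]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Non-homogeneous fractional Burgers equation]{On the general solution of the non-homogeneous fractional Burgers equation and its critical Lebesgue exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fractional Burgers equation of order $\alpha\in(0,1)$ with time-dependent elastic forcing on the half-line, for which Artale Harris, Droghei, Garra and Salusti found explicit solutions of polynomial type. We first obtain all the solutions that satisfy their boundary condition. For data in $L^{1/\alpha}_{\rm loc}$, of any size and growth, we then prove uniqueness and compute the exact lifespan from a time-dependent harmonic oscillator. Our main estimate bounds the distance from a polynomial solution, pointwise and up to blow-up, by a maximal function of the initial perturbation. It yields linear bounds in $L^p$ for $p>1/\alpha$, and a weak-type bound with growth exponent $1/\alpha$ for $p=1/\alpha$. Finally we show that the threshold, the weak norm and the growth exponent are all optimal.
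\end{abstract}

\maketitle

\section{Introduction}

The Burgers equation owes its special place among nonlinear equations to the transformation of Hopf \cite{Hopf} and Cole \cite{Cole}, which turns it into the heat equation. Two extensions that keep this property concern us here. The first adds a force that is linear in space. Equations of this kind were studied by Eule and Friedrich \cite{EF} and by Rao and Yadav \cite{RY}, and B\"uy\"uka\c{s}{\i}k and Pashaev \cite{BP} solved the initial value problem in terms of a linear ordinary differential equation. The second extension is nonlocal. Mi\v{s}kinis \cite{Mi1,Mi2} introduced a Burgers equation with fractional space derivatives that is linearized by a fractional Cole--Hopf transformation. He gave an integral formula for its solutions and a formal analysis of their asymptotics.

Artale Harris, Droghei, Garra and Salusti \cite{ADGS} combined the two extensions in the equation
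\begin{equation}\label{eq}
u_t+D^\alpha\Big[(D^{1-\alpha}u)^2-\partial_x^2J^\alpha u\Big]=-\frac{k(t)\,x^{2-\alpha}}{\Gamma(3-\alpha)},\qquad x>0,
\end{equation}
where $J^\alpha$ is the Riemann--Liouville integral and $D^\alpha$ is the Caputo derivative in $x$ (see Appendix A). They found the solutions
\begin{equation}\label{old}
u=-\frac{2a(t)x^{2-\alpha}}{\Gamma(3-\alpha)}-\frac{b(t)x^{1-\alpha}}{\Gamma(2-\alpha)},\qquad \dot a=4a^2+\frac k2,\quad \dot b=4ab,
\end{equation}
and indicated how others can be generated by the linear invariants of the time-dependent harmonic oscillator. More recently Maltese \cite{Ma} constructed particular solutions of Burgers equations in operator form, and Qin et al.\ \cite{QGSK} treated the equation of Mi\v{s}kinis numerically. As far as we know, it has remained open which data can be prescribed for \eqref{eq}, whether the solution is unique, how long it exists, and whether the explicit solutions control the other ones.

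We answer these questions for $0<\alpha<1$, for every continuous $k$ on $[0,\infty)$, and for the boundary condition
\begin{equation}\label{bc}
D^{1-\alpha}u(0,t)=0,
\end{equation}
which is the condition $\partial_x\log\psi(0,t)=0$ of \cite{ADGS}. All solutions are given by one formula (Theorem \ref{general}). For data in $L^{1/\alpha}_{\rm loc}$ the solution is unique, and its lifespan is determined by the first zero of a solution of
\begin{equation}\label{osc}
\ddot y+2k(t)y=0
\end{equation}
(Theorem \ref{ivp}). Our main result, Theorem \ref{main}, concerns the polynomial solutions
\begin{equation}\label{Uy}
U_y(x,t)=\frac{\dot y(t)}{2y(t)}\,\frac{x^{2-\alpha}}{\Gamma(3-\alpha)} .
\end{equation}
If $y(0)=1$ and $u(\cdot,0)=U_y(\cdot,0)+f$, with $f$ of arbitrary size, then $u$ lives exactly as long as $U_y$, and
\begin{align*}
\|u-U_y\|_{L^p}&\le C\,y(t)^{1/p-\alpha}\|f\|_{L^p}, \qquad 1/\alpha<p\le\infty,\\
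\|u-U_y\|_{L^{1/\alpha,\infty}}&\le C\big(\|f\|_{L^{1/\alpha}}+\|f\|_{L^{1/\alpha}}^{1/\alpha}\big).
\end{align*}
The constants do not depend on $k$, $y$, $t$ or $f$. In the second inequality, neither the weak norm nor the power $1/\alpha$ can be improved. For $p<1/\alpha$, both existence and uniqueness fail (Theorem \ref{sharp}).

Several ingredients are classical. The change of variables that removes the force is the lens transformation \cite{Ni}, used for the forced Burgers equation in \cite{BP}. Widder's theorem \cite{Wi} was applied to the classical Burgers equation, for instance, by Gallay and Scheel \cite{GS}. Since $D^{1-\alpha}u$ solves a Burgers equation, our data correspond to Sobolev spaces of negative order. In such spaces the unforced local theory was developed by Dix \cite{Dix} and Bekiranov \cite{Be}. The threshold $H^{-1/2}$ of \cite{Dix} corresponds to $\alpha=1/2$, $p=2$, and our non-uniqueness example adapts the Cole--Hopf construction used there. Unterberger \cite{Un} estimated solutions of the KPZ equation by maximal averages of exponentials of the data, and Luiro \cite{Lu} studied the inviscid flow in $W^{1,p}$. The idea of splitting a fractional integral at a scale chosen through the maximal function goes back to Hedberg \cite{He}. What is new here is the maximal inequality for the fractional derivative of the solution, for large data and up to the critical exponent, together with its consequences for \eqref{eq}.

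Section 2 reduces \eqref{eq} to the heat equation and gives the general solution. Section 3 proves the maximal inequality. Section 4 applies it to the initial value problem and ends with the example $k(t)=t$.

\section{Relations between the fractional Burgers equation, the harmonic oscillator and the heat equation}

We first fix the meaning of \eqref{eq}. A function $u$ is a \emph{solution on $(0,T)$} if $u(\cdot,t)$ is locally absolutely continuous on $[0,\infty)$, the function $v=D^{1-\alpha}u$ is of class $C^{2,1}$ on $[0,\infty)\times(0,T)$, and \eqref{eq} holds pointwise. No growth condition is imposed. Since $v=J^\alpha u_x$, we have
\[
J^\alpha u=\frac{u(0,t)}{\Gamma(1+\alpha)}\,x^\alpha+\int_0^xv(z,t)\,dz .
\]
If $u(0,t)\ne0$, the bracket in \eqref{eq} behaves like $x^{\alpha-2}$ at the origin and has no Caputo derivative. Thus $u(0,t)=0$ is forced by the equation, and it cannot replace \eqref{bc}. It follows that $u=J^{1-\alpha}v$. Conversely, every $v\in C^{2,1}$ is recovered from $u=J^{1-\alpha}v$ as $D^{1-\alpha}u$. Because $J^{1-\alpha}$ is injective, \eqref{eq} is equivalent to
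\begin{equation}\label{burg}
v_t+2vv_x-v_{xx}=-k(t)x .
\end{equation}

Let $y_1,y_2$ solve \eqref{osc} with $y_1(0)=\dot y_2(0)=1$ and $\dot y_1(0)=y_2(0)=0$. Let $T_c\in(0,\infty]$ be the first positive zero of $y_2$. Take a solution $y=y_1+\dot y(0)y_2$ that is positive on $[0,T)$, and put
\begin{equation}\label{lens}
\xi=\frac xy,\qquad s=\int_0^t\frac{d\tau}{y(\tau)^2}=\frac{y_2}{y},\qquad v=\frac{\dot y}{2y}\,x+\frac1y\,\tilde v(\xi,s).
\end{equation}
By substitution, \eqref{burg} becomes $\tilde v_s+2\tilde v\tilde v_\xi=\tilde v_{\xi\xi}$. This holds if and only if $\tilde v=-\phi_\xi/\phi$ for a positive solution of $\phi_s=\phi_{\xi\xi}$. Indeed, given $\tilde v$ one can take
\[
\phi(\xi,s)=\exp\Big(-\int_0^\xi\tilde v(z,s)\,dz+\int_{s_0}^s(\tilde v^2-\tilde v_\xi)(0,\sigma)\,d\sigma\Big).
\]
Applying $J^{1-\alpha}$ we arrive at the following statement.

\begin{proposition}\label{red}
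The solutions of \eqref{eq} on $(0,T)$ are exactly the functions
\begin{equation}\label{rep}
u(x,t)=U_y(x,t)+y^{-\alpha}\,\tilde u(x/y,s),\qquad \tilde u=-D^\alpha\log\phi,
\end{equation}
where $\phi$ is a positive solution of the heat equation for $\xi\ge0$, $0<s<s(T-)$, with $\phi,\phi_\xi\in C^{2,1}$. Condition \eqref{bc} means that $\phi_\xi(0,s)=0$.
\end{proposition}

The solutions \eqref{old} come from $\phi=e^{b_0\xi+b_0^2s}$, with $a=-\dot y/(4y)$ and $b=b_0/y$. They satisfy \eqref{bc} precisely when $b_0=0$.

\subsection{The general solution}
For a nonzero, nonnegative Radon measure $\mu$ on $[0,\infty)$ define
\begin{align*}
\lambda(\mu)&=\inf\Big\{\lambda\in\R:\int e^{-\lambda z^2/4}\,d\mu(z)<\infty\Big\},\\
T(\mu)&=\sup\big\{t\in(0,T_c): y_1(t)/y_2(t)>\lambda(\mu)\big\},
\end{align*}
with $\inf\emptyset=+\infty$ and $\sup\emptyset=0$. The ratio $y_1/y_2$ has derivative $-y_2^{-2}$. It decreases from $+\infty$, and it tends to $-\infty$ at $T_c$ if $T_c<\infty$. So for finite $\lambda(\mu)$, the time $T(\mu)$ is the first positive zero of $y_1-\lambda(\mu)y_2$, or $\infty$ if there is none.

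\begin{theorem}\label{general}
{\rm(i)} If \eqref{eq} has a solution on $(0,T)$, with any boundary values, then $T\le T_c$.

{\rm(ii)} The solutions on $(0,T)$ that satisfy \eqref{bc} are exactly the functions
\begin{equation}\label{formula}
u=U_{y_2}-D^\alpha\log\int_{[0,\infty)}\cosh\Big(\frac{xz}{2y_2(t)}\Big)\exp\Big(-\frac{y_1(t)z^2}{4y_2(t)}\Big)\,d\mu(z)
\end{equation}
with $T(\mu)\ge T$. The solution determines $\mu$ up to a positive factor.
\end{theorem}

\begin{proof}
(i) The function $w=\int_0^xv$ satisfies $w_t+w_x^2-w_{xx}+\frac12kx^2=c(t)$, with $c$ continuous on $(0,T)$. Let $\eta\ge0$ be Lipschitz with support in $[t_1,t_2]\subset(0,T)$, and let $\zeta\in C_c^\infty(0,1)$ satisfy $\int\zeta^2=1$. For $n\ge1$ put $E(t)=\int w(z+n\eta(t),t)\zeta(z)^2dz$. Integrating by parts and completing the square, we find
\begin{align*}
\dot E&=\int\Big[(n\dot\eta\zeta-2\zeta')\zeta w_x-(\zeta w_x)^2-\tfrac12k(z+n\eta)^2\zeta^2\Big]dz+c\\
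&\le\frac{n^2}4(\dot\eta^2-2k\eta^2)+O(n).
\end{align*}
Since $E(t_2)-E(t_1)$ does not depend on $n$, we obtain $\int(\dot\eta^2-2k\eta^2)\,dt\ge0$. Passing to $|\eta|$ and using density, this holds for all $\eta\in H^1_0(0,T')$ with $T'<T$. By Jacobi's necessary condition, $y_2$ has no zero in $(0,T')$.

(ii) Let $T'<T\le T_c$, and choose $y$ positive on $[0,T']$. In Proposition \ref{red}, the even extension of $\phi$ is a positive solution of the heat equation on the whole line. By Widder's theorem \cite{Wi}, such a solution equals $G_s*\nu$, where $G_s(\xi)=(4\pi s)^{-1/2}e^{-\xi^2/4s}$ and the nonnegative Radon measure $\nu$ is the vague limit of $\phi(\cdot,s)$ as $s\to0$. Here $\nu$ is even, so
\[
\phi(\xi,s)=G_s(\xi)\int_\R\cosh\Big(\frac{\xi z}{2s}\Big)e^{-z^2/4s}\,d\nu(z).
\]
We insert the identities
\[
\frac\xi s=\frac x{y_2},\qquad \frac1s=\frac{y_1}{y_2}+\dot y(0),\qquad \frac{\dot y}{y}x^2+\frac{\xi^2}s=\frac{\dot y_2}{y_2}x^2
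\]
in \eqref{rep}. This gives \eqref{formula} on $(0,T')$, where $\mu$ is the image of $e^{-\dot y(0)z^2/4}\nu$ under $z\mapsto|z|$.

At a fixed time, $u$ determines the integral in \eqref{formula} up to a factor. By uniqueness for the two-sided Laplace transform, it determines $\mu$ up to a factor. Hence one measure serves for all $T'$. Convergence of the integral for all $t<T$ is equivalent to $T\le T(\mu)$. The converse follows by reversing the computation.
\end{proof}

\section{The nonlinear diffusive equation with rough data}

We now estimate the function $\tilde u$ in \eqref{rep}, writing $x$ for $\xi$. Let $f\in L^p(0,\infty)$, extended by zero to $x<0$. We fix a finite exponent $q$ and a number $N$ in one of the following two ways:
\begin{equation}\label{cases}
1/\alpha<q\le p\le\infty,\quad N=1;\qquad\text{or}\qquad q=p=1/\alpha,\quad N=1+\|f\|_{1/\alpha}^{1/\alpha-1}.
\end{equation}
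Unless stated otherwise, constants $C$ depend only on $\alpha$ and $q$. Set
\begin{equation}\label{W}
W_0(x)=J^\alpha f(|x|),\qquad W(\cdot,s)=-\log\big(G_s*e^{-W_0}\big),\qquad \tilde u=D^\alpha W .
\end{equation}
Thus $W$ solves the nonlinear diffusive equation $W_s+W_x^2=W_{xx}$.

For a compact interval $I\subset\R$, let $\av gI$ be the mean of $g$ on $I$, and let $2^jI$ be the concentric interval of length $2^j|I|$. With $F(x)=|f(|x|)|$, define
\[
M_{q,r}f(x)=\sup\big\{\av{F^q}I^{1/q}:\ x\in I,\ |I|\ge r\big\},\qquad M_q=M_{q,0}.
\]
The Hardy--Littlewood theorem \cite[Ch.~I]{St} gives
\begin{equation}\label{HL}
|\{M_qf>\lambda\}|\le C\lambda^{-q}\int_{\{F>\lambda/2\}}F^q,\qquad \|M_qf\|_p\le C_p\|f\|_p\quad(p>q).
\end{equation}

\subsection{Oscillation of the datum}
We measure the size of $f$ near $I$ by
\[
a(I)=|I|^\alpha\av{F^q}I^{1/q},\qquad b(I)=N\sum_{j\ge0}2^{-j}a(2^jI),
\]
and the oscillation of $W_0$ by
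\[
c_I=\av{W_0}I,\qquad \omega(I)=\log\av{e^{|W_0-c_I|}}I,\qquad \beta(I)=\sup_{j\ge0}2^{-j}\omega(2^jI).
\]
By Jensen's inequality, $\av{|W_0-c_I|}I\le\omega(I)$.

\begin{lemma}\label{osclem}
For every $I$ we have $\beta(I)\le Cb(I)$. If $I$ is centred at the origin, then also
\begin{equation}\label{origin}
|c_I|\le\log\av{e^{|W_0|}}I\le CNa(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R_IF(x)=\int_I|x-z|^{\alpha-1}F(z)\,dz$. In both cases of \eqref{cases}, Lemma \ref{trud} of the Appendix gives
\begin{equation}\label{T}
\log\av{e^{\mathcal R_IF}}I\le CNa(I).
\end{equation}
We have
\[
W_0(x)=\frac1{\Gamma(\alpha)}\int_\R\big[(x-z)_+^{\alpha-1}f(z)+(z-x)_+^{\alpha-1}f(-z)\big]dz,\qquad\Gamma(\alpha)>1.
\]
If $I$ is centred at the origin, then $|W_0|\le\mathcal R_IF$ on $I$, and \eqref{origin} follows.

For general $I$, write $W_0=P+Q$, where $P$ is the contribution of $z\in2I$. Then $|P|\le\mathcal R_{2I}F$. From \eqref{T} and the inequality $2(e^\tau-1)\le e^{2\tau}-1$ we get
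\[
\av{|P|}I\le\log\av{e^{|P|}}I\le CNa(2I).
\]
For $x\in I$,
\[
|I|\,|Q'(x)|\le C|I|\int_{\R\setminus2I}|x-z|^{\alpha-2}F(z)\,dz\le C\sum_{j\ge2}2^{-j}a(2^jI).
\]
Hence $\omega(I)\le Cb(I)$. Since $b(2^jI)\le2^jb(I)$, the lemma follows.
\end{proof}

By \eqref{origin}, $\log\av{e^{|W_0|}}{[-r,r]}=O(r^\alpha)$ as $r\to\infty$. In particular $W$ is finite and smooth for all $s>0$.

\subsection{Local smoothing}
The next bounds are linear in the oscillation, even when the oscillation is large.

\begin{lemma}\label{smooth}
Let $|I|=L$ and $\kappa=L^2/s\ge1$, and suppose that $\beta(I)\le B\le C_0\kappa$. Then, with constants depending only on $C_0$:

{\rm(i)} $\av{|W(\cdot,s)-c_I|}I\le CB$;

{\rm(ii)} if also $\kappa\le\max(1,B)$, then $|W-c_I|+L|W_x|\le CB$ on $I$.
\end{lemma}

\begin{proof}
Put $I_j=2^jI$ and $E=e^{|W_0-c_I|}-1$. Since $|c_{I_j}-c_{I_{j+1}}|\le2\omega(I_{j+1})\le2^{j+2}B$, we have $|c_{I_j}-c_I|\le2^{j+2}B$. Therefore
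\begin{equation}\label{Ej}
\int_{I_j}E\le2^jL\big(e^{5\cdot2^jB}-1\big)\le5\cdot4^jLB\,e^{5\cdot2^jB}.
\end{equation}
Jensen's inequality gives
\begin{equation}\label{jen}
|W-c_I|\le\log(1+G_s*E).
\end{equation}
We shall also use $G_s+\sqrt s\,|G_s'|\le CG_{2s}$.

Let $x\in2I$ and $z\in I_j\setminus I_{j-1}$ with $j\ge3$. Then $|x-z|\ge2^{j-3}L$, so $G_{2s}(x-z)\le CL^{-1}e^{-c4^j\kappa}$ with an absolute $c>0$. Using \eqref{Ej} and $2\kappa\ge1+B/C_0$, we obtain
\begin{equation}\label{tail}
\int_{\R\setminus I_2}G_{2s}(x-z)E(z)\,dz\le CB\sum_{j\ge3}4^je^{5\cdot2^jB-c4^j\kappa}\le CBe^{CB}.
\end{equation}
Moreover $\av{G_s*(E1_{I_2})}I\le L^{-1}\int_{I_2}E\le CBe^{CB}$. Now \eqref{jen} and the concavity of the logarithm give (i), because $\log(1+CBe^{CB})\le C'B$.

In case (ii) we have $s^{-1/2}=\sqrt\kappa/L\le e^B/L$. So \eqref{Ej} and \eqref{tail} give $G_{2s}*E\le CBe^{CB}$ on $2I$, and $|W-c_I|\le CB$ on $2I$ by \eqref{jen}. If $B\le1$, then $L=\sqrt s$ and
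\[
|W_x|=e^{W-c_I}\big|G_s'*(e^{c_I-W_0}-1)\big|\le CL^{-1}\,G_{2s}*E\le CB/L .
\]
If $B>1$, we use that $W-x^2/4s$ is concave, being minus the logarithm of a Laplace transform. For $x\in I$ and $h=L/2$, this gives
\[
\pm hW_x(x)\ge W(x\pm h)-W(x)-h^2/4s\ge-CB-\kappa/16.
\]
Since $\kappa\le B$, the proof is complete.
\end{proof}

\subsection{The maximal inequality}
At each point we work at the larger of two lengths, the diffusive one and the nonlinear one.

\begin{proposition}\label{maxi}
Let $x,s,m>0$ and $\ell=\max\{s^{1/2},(sm)^{1/(2-\alpha)}\}$. If $NM_{q,\ell}f(x)\le m$, then $|\tilde u(x,s)|\le Cm$.
\end{proposition}

\begin{proof}
The choice of $\ell$ means that
\begin{equation}\label{ell}
\ell^2/s=\max(1,m\ell^\alpha).
\end{equation}
By hypothesis and Lemma \ref{osclem}, there is $C_1\ge1$ such that
\begin{equation}\label{bI}
\beta(I)\le Cb(I)\le C_1m|I|^\alpha\qquad\text{whenever }x\in I,\ |I|\ge\ell.
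\end{equation}
Let $H_i=[x-2^i\ell,x]$. Lemma \ref{smooth}(ii), with $B=C_1m\ell^\alpha$, yields
\begin{equation}\label{near}
|W-c_{H_0}|+\ell|W_x|\le Cm\ell^\alpha\quad\text{on }H_0.
\end{equation}
If $x\le\ell$, then $|\tilde u|=|J^{1-\alpha}W_x|\le Cm\ell^{\alpha-1}x^{1-\alpha}\le Cm$, as required.

Let $x>\ell$. In $\Gamma(1-\alpha)\tilde u=\int_0^xh^{-\alpha}W_x(x-h)\,dh$ we integrate by parts on $(\ell,x)$, and obtain
\begin{equation}\label{split}
\Gamma(1-\alpha)\,\tilde u(x,s)=\Lambda+R_1+R_2+R_3,
\end{equation}
where
\begin{align*}
\Lambda&=\ell^{-\alpha}c_{H_0}-\alpha\int_\ell^xh^{-1-\alpha}W_0(x-h)\,dh,\\
R_1&=\int_0^\ell h^{-\alpha}W_x(x-h)\,dh+\ell^{-\alpha}\big(W(x-\ell)-c_{H_0}\big),\\
R_2&=-\alpha\int_\ell^xh^{-1-\alpha}(W-W_0)(x-h)\,dh,\qquad R_3=-x^{-\alpha}W(0,s).
\end{align*}
The bound $|R_1|\le Cm$ follows from \eqref{near}.

\smallskip\noindent\emph{The linear term.} Let $\chi(\sigma)=1$ on $(0,1)$ and $\chi(\sigma)=-\alpha\sigma^{-1-\alpha}$ on $(1,\infty)$. By Fubini's theorem,
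\begin{equation}\label{Lam}
\Lambda=\int_0^\infty K(\sigma)f(x-\ell\sigma)\,d\sigma,\qquad K=J^\alpha\chi .
\end{equation}
The kernel $K$ is locally bounded. The primitive of $\chi$ is $\min(\sigma,\sigma^{-\alpha})$, and $J^\alpha\sigma^{-\alpha}=\Gamma(1-\alpha)$. Hence, for $\sigma>1$,
\[
\int_0^\sigma K=\Gamma(1-\alpha)-\frac1{\Gamma(\alpha)}\int_0^1(\sigma-\tau)^{\alpha-1}(\tau^{-\alpha}-\tau)\,d\tau .
\]
It follows that
\begin{equation}\label{K}
|K(\sigma)|\le C(1+\sigma)^{\alpha-2},\qquad\int_0^\infty K=\Gamma(1-\alpha).
\end{equation}
Thus $|\Lambda|\le C\sum_{i\ge0}2^{i(\alpha-1)}\av F{H_i}\le Cm$.

\smallskip\noindent\emph{The distant scales.} We have $|R_2|\le C\sum_{i\ge1}e_i$, where
\[
e_i=(2^i\ell)^{-\alpha}\av{|W-W_0|}{H_i}.
\]
Applying Lemma \ref{smooth} to $H_i$ would only give $e_i\le Cm$, which is not summable. Instead we divide $H_i$ into $n=2^{\lfloor i/2\rfloor}$ intervals $I$ of length $L=2^{\lceil i/2\rceil}\ell$.

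Fix $j\ge0$. The intervals $2^jI$ cover almost every point at most $\min(n,2^j)$ times. Their union is an interval that contains $H_i$ and has length at most $2L\max(n,2^j)$. By the hypothesis,
\[
\frac1n\sum_I\av{F^q}{2^jI}\le\frac{\min(n,2^j)\cdot2L\max(n,2^j)}{n\,2^jL}\Big(\frac mN\Big)^q=2\Big(\frac mN\Big)^q .
\]
H\"older's inequality and summation over $j$ give
\begin{equation}\label{mean}
\frac1n\sum_I\beta(I)\le\frac Cn\sum_Ib(I)\le CmL^\alpha .
\end{equation}
In particular, each $I$ satisfies $\beta(I)\le CnmL^\alpha$. On the other hand, \eqref{ell} and $n\le L/\ell$ imply
\[
L^2/s\ge(L/\ell)^{2-\alpha}mL^\alpha\ge nmL^\alpha .
\]
So Lemma \ref{smooth}(i) applies to every $I$ with $B=\beta(I)$, and it gives $\av{|W-W_0|}I\le C\beta(I)$. Averaging and using \eqref{mean}, we conclude that
\begin{equation}\label{ei}
e_i\le Cmn^{-\alpha}\le Cm\,2^{-i\alpha/2}.
\end{equation}
Therefore $|R_2|\le Cm$.

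\smallskip\noindent\emph{The boundary term.} Let $I$ be centred at the origin, with $|I|^2/s=\max(1,mx^\alpha)$. Since $x>\ell$, we have $|I|\le x$. Because $q\ge1/\alpha$, the quantity $a([-r,r])$ is nondecreasing in $r$. Hence $b(I)\le b([-x,x])\le Cmx^\alpha$ by \eqref{bI}. Lemma \ref{smooth}(ii), with $B$ a suitable multiple of $mx^\alpha$, and \eqref{origin} now give $|W(0,s)|\le Cmx^\alpha$. Thus $|R_3|\le Cm$.
\end{proof}

Taking $m=NM_qf(x)$, we obtain the maximal inequality
\begin{equation}\label{maxineq}
\sup_{s>0}|\tilde u(x,s)|\le CN\,M_qf(x),\qquad x>0.
\end{equation}

\subsection{Behaviour at the initial time}
We write $\|g\|_{p,\infty}=\sup_{\lambda>0}\lambda|\{|g|>\lambda\}|^{1/p}$.

\begin{proposition}\label{init}
Let $f\in L^p$ have bounded support, with $1/\alpha\le p<\infty$. As $s\to0$, $\tilde u(\cdot,s)\to f$ in $L^p$ if $p>1/\alpha$, and in $L^{1/\alpha,\infty}(0,R)$ for every $R$ if $p=1/\alpha$.
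\end{proposition}

\begin{proof}
Choose $q$ as in \eqref{cases}, with $q<p$ if $p>1/\alpha$. Then $f\in L^q$. We claim that
\begin{equation}\label{littleo}
\lim_{r\to0}r^{-\alpha}\beta([x-r,x])=0\qquad\text{for almost every }x>0.
\end{equation}
Write $f=f_1+f_2$, with $f_1\in C_c^\infty(0,\infty)$ and $\|f_2\|_q\le1$. The function $J^\alpha f_1(|x|)$ is Lipschitz, so it contributes $O(r)$ to $\beta([x-r,x])$. By Lemma \ref{osclem}, the upper limit in \eqref{littleo} is at most $CM_qf_2(x)$. Letting $\|f_2\|_q\to0$ and using \eqref{HL} proves the claim.

Let $x>0$ be a Lebesgue point of $f$ at which \eqref{littleo} holds and $m=1+NM_qf(x)$ is finite. For small $s$ we have $\ell=\sqrt s<x$, and we use \eqref{split}. By \eqref{Lam} and \eqref{K}, $\Lambda\to\Gamma(1-\alpha)f(x)$. Lemma \ref{smooth}, with $I=H_i$ and $B=\beta(H_i)$, gives
\[
|R_1|\le C\ell^{-\alpha}\beta(H_0)\to0,\qquad e_i\le C(2^i\ell)^{-\alpha}\beta(H_i)\to0\quad\text{for each }i.
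\]
Together with \eqref{ei}, this shows that $R_2\to0$. Finally, Lemmas \ref{osclem} and \ref{smooth} give $|W(0,s)|\le Cb([-\ell/2,\ell/2])$, which tends to zero by dominated convergence. Hence $\tilde u(\cdot,s)\to f$ almost everywhere.

The difference $g_s=|\tilde u(\cdot,s)-f|$ is dominated by $CNM_qf$. For $p>1/\alpha$, the conclusion follows by dominated convergence. For $p=1/\alpha$, \eqref{HL} shows that $\sup_{\lambda\ge\lambda_1}\lambda^p|\{g_s>\lambda\}|$ is small for large $\lambda_1$, uniformly in $s$. On $(0,R)$, the supremum over $\lambda\le\lambda_1$ is at most $\int_0^R\min(g_s,\lambda_1)^p$, which tends to zero.
\end{proof}

\section{The non-homogeneous fractional Burgers equation with Lebesgue data}

We now return to \eqref{eq}. We say that $u$ \emph{solves the initial value problem} with datum $u_0$ if it is a solution, satisfies \eqref{bc}, and $u(\cdot,t)\to u_0$ in $L^{1/\alpha,\infty}(0,R)$ for every $R$ as $t\to0$. This includes solutions that are continuous up to $t=0$, and those that attain the datum in $L^p_{\rm loc}$ for some $p\ge1/\alpha$.

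\begin{theorem}\label{ivp}
Let $u_0\in L^{1/\alpha}_{\rm loc}[0,\infty)$ and $d\mu=\exp(-J^\alpha u_0(z))\,dz$. The initial value problem has a solution on $(0,T)$ if and only if $T\le T(\mu)$. The solution is unique and is given by \eqref{formula}. If $u_0\in L^p_{\rm loc}[0,\infty)$ with $1/\alpha<p<\infty$, the datum is attained in $L^p(0,R)$ for every $R$.
\end{theorem}

\begin{proof}
Put $w_0=J^\alpha u_0$. By Lemma \ref{trud}, $e^{|w_0|}\in L^2_{\rm loc}$, so $\mu$ is a Radon measure. Near $t=0$ we use \eqref{rep} with $y=y_1$. Then $y\to1$, and $U_y\to0$ locally uniformly. Dilations act continuously on $L^p$ for finite $p$. Hence $u$ attains the datum in one of the stated senses if and only if $\tilde u$ does.

\emph{Existence.} Let $T(\mu)>0$. The function \eqref{formula} corresponds to $\phi=G_s*e^{-w_0(|\cdot|)}$. Fix $R$, let $f=u_01_{(0,R+2)}$, and let $\phi^f=G_s*e^{-W_0}$ be as in \eqref{W}. The two data agree for $|z|\le R+2$. So on $[0,R]$, for small $s$ and with constants depending on $u_0$ and $R$,
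\[
|\phi-\phi^f|+|\phi_\xi-\phi^f_\xi|\le Ce^{-c/s},\qquad|\phi^f_\xi|\le C/s.
\]
Jensen's inequality on $[\xi,\xi+\sqrt s]$ gives $\phi,\phi^f\ge ce^{-C/\sqrt s}$. Hence $\partial_\xi\log(\phi/\phi^f)\to0$ uniformly on $[0,R]$, and the same is true of $D^\alpha\log(\phi/\phi^f)$. Proposition \ref{init} gives the required convergence.

\emph{Uniqueness and necessity.} Let $u$ solve the initial value problem on $(0,T)$. By Theorem \ref{general} it has the form \eqref{formula} for some $\mu'$ with $T\le T(\mu')$. Thus
\[
\phi(\xi,s)=\phi(0,s)\exp\big(-J^\alpha\tilde u(|\xi|,s)\big)
\]
converges vaguely to a nonzero even measure whose image under $z\mapsto|z|$ is $\mu'$. Let $h=J^\alpha(\tilde u-u_0)$, and let $\varepsilon=\varepsilon(s)\to0$ be the norm of $\tilde u-u_0$ in $L^{1/\alpha,\infty}(0,R)$. By Lemma \ref{trud}(iii),
\[
\av{(e^{|h|}-1)^2}{[0,R]}^{1/2}\le\sum_{n\ge1}\frac{(2Cn\varepsilon)^n}{n!}\longrightarrow0 .
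\]
Therefore $e^{-J^\alpha\tilde u}\to e^{-w_0}$ in $L^1_{\rm loc}$. Testing with a suitable nonnegative function shows that $\phi(0,s)$ has a finite positive limit. It follows that $\mu'$ is a positive multiple of $\mu$.
\end{proof}

\subsection{Large perturbations of the polynomial solutions}
Let $y$ solve \eqref{osc} with $y(0)=1$. Let $T_y\in(0,\infty]$ be its first positive zero, and let $s=s(t)$ be as in \eqref{lens}.

\begin{theorem}\label{main}
Let $u_0=U_y(\cdot,0)+f$, where $f\in L^p(0,\infty)$ and $1/\alpha\le p\le\infty$. The solution has lifespan exactly $T_y$. With $q$ and $N$ as in \eqref{cases}, for all $\xi>0$ and $0<t<T_y$,
\begin{equation}\label{m1}
y(t)^\alpha\,\big|(u-U_y)(y(t)\xi,t)\big|\le C_{\alpha,q}\,N\,M_qf(\xi).
\end{equation}
Moreover, with constants depending only on $\alpha$ and $p$,
\begin{align}
\|(u-U_y)(t)\|_p&\le C\,y(t)^{1/p-\alpha}\|f\|_p&&\text{if }p>1/\alpha,\label{m2}\\
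\|(u-U_y)(t)\|_{1/\alpha,\infty}&\le C\big(\|f\|_{1/\alpha}+\|f\|_{1/\alpha}^{1/\alpha}\big)&&\text{if }p=1/\alpha.\label{m3}
\end{align}
If $p<\infty$, put $A=N\|f\|_p$ and $\gamma=(2-\alpha)p$. Then
\begin{equation}\label{m4}
\|(u-U_y)(t)\|_\infty\le C\,y(t)^{-\alpha}\min\Big\{A\,s^{-1/(2p)},\ (A^\gamma/s)^{1/(\gamma+1)}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Here $d\mu=e^{-\dot y(0)z^2/4-J^\alpha f}dz$. By \eqref{origin} and Jensen's inequality, $\log\av{e^{-J^\alpha f}}{[r,2r]}=O(r^\alpha)$, from above and from below. Hence $\lambda(\mu)=-\dot y(0)$ and $T(\mu)=T_y$.

The solution is \eqref{rep}, with $\tilde u$ given by \eqref{W}. So \eqref{m1} is \eqref{maxineq}. The bounds \eqref{m2} and \eqref{m3} follow from \eqref{HL} and a change of scale, taking $q\in(1/\alpha,p)$ and $q=1/\alpha$ respectively.

For \eqref{m4}, take $q=p$, so that $NM_{p,\ell}f\le2A\ell^{-1/p}$ everywhere. Since $\ell\ge s^{1/2}$, Proposition \ref{maxi} applies with $m=2As^{-1/(2p)}$. Since $\ell\ge(sm)^{1/(2-\alpha)}$, it also applies with $m=((2A)^\gamma/s)^{1/(\gamma+1)}$.
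\end{proof}

If $T_y<\infty$, then $y$ has a simple zero at $T_y$, and $s=y_2/y$ is of order $(T_y-t)^{-1}$. For $p<\infty$, \eqref{m4} therefore gives the blow-up profile, uniformly on the half-line:
\begin{equation}\label{profile}
u=U_y+O\big((T_y-t)^{-\alpha+1/(\gamma+1)}\big),\qquad U_y\sim-\frac{x^{2-\alpha}}{2\,\Gamma(3-\alpha)\,(T_y-t)}.
\end{equation}

\subsection{Optimality}
We keep $y$ and $T_y$ as above.

\begin{theorem}\label{sharp}
{\rm(i)} Let $1\le p<1/\alpha$. There are infinitely many solutions of \eqref{eq}, \eqref{bc} on $(0,T_y)$ that tend to $U_y(\cdot,0)$ in $L^p(0,R)$, for every $R$, as $t\to0$.

{\rm(ii)} Let $1\le p<1/\alpha$. There are smooth $f$ of arbitrarily small $L^p(0,\infty)$ norm such that the initial value problem with datum $U_y(\cdot,0)+f$ has no solution on any time interval.

{\rm(iii)} Let $f\in L^{1/\alpha}$ be nonpositive, nonzero and of bounded support. Then $(u-U_y)(t)\notin L^{1/\alpha}$ for every $t\in(0,T_y)$. For each such $t$ there are data with $\|f\|_{1/\alpha}\to\infty$ and
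\[
\|(u-U_y)(t)\|_{1/\alpha,\infty}\ge c_\alpha\|f\|_{1/\alpha}^{1/\alpha}.
\]
\end{theorem}

\begin{proof}
(i) In \eqref{rep} take $\phi=1+\theta\,[G_s(\xi-1)+G_s(\xi+1)]$ with $\theta\ge0$. By Theorem \ref{general}, different values of $\theta$ give different solutions. For $g\in C^1[0,R]$ with $g(0)=0$, the integration by parts used in \eqref{split} and Minkowski's inequality give
\[
\|D^\alpha g\|_{L^p(0,R)}\le C\big(\ell^{1-\alpha}\|g'\|_{L^p(0,R)}+\ell^{-\alpha}\|g\|_{L^p(0,R)}\big),\qquad\ell>0.
\]
We apply this to $g=\log\phi(0,s)-\log\phi$, with $\ell=\sqrt s$. Let $\delta=\sqrt s\log(1/s)$. For $|\xi-1|>\delta$, both $g$ and $g'$ are $O(s^n)$ for every $n$. For $|\xi-1|\le\delta$, we have $|g|+\sqrt s\,|g'|=O(\log(1/s))$. Hence
\[
\|\tilde u(\cdot,s)\|_{L^p(0,R)}=O\big(s^{(1/p-\alpha)/2}\log^2(1/s)\big)\to0 .
\]

(ii) Choose $h\in C_c^\infty(0,1)$ with $h\ge0$ and $J^\alpha h\ge1$ on $[1,2]$. Put
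\[
f(x)=-\sum_{n\ge n_0}n^3e^{\alpha n}\,h\big(e^n(x-n)\big).
\]
Then $\|f\|_p^p=\|h\|_p^p\sum_{n\ge n_0}n^{3p}e^{-(1-\alpha p)n}$, which is small for large $n_0$. On $[n+e^{-n},n+2e^{-n}]$ we have $-J^\alpha f\ge n^3$. Thus $\lambda(\mu)=+\infty$ and $T(\mu)=0$, and Theorem \ref{ivp} applies.

(iii) Both norms are unchanged by the scaling in \eqref{rep}, so we may work with $\tilde u$. If $f$ has bounded support, then $W_0$ and $W(\cdot,s)$ tend to zero at infinity. Since $J^\alpha\tilde u=W-W(0,s)$,
\[
|W(0,s)|=\lim_{r\to\infty}\av{|J^\alpha\tilde u|}{[0,r]}\le\frac1{\Gamma(1+\alpha)}\liminf_{r\to\infty}\,r^{\alpha-1}\int_0^r|\tilde u|.
\]
The right-hand side is at most $C\|\tilde u\|_{1/\alpha,\infty}$, and it vanishes if $\tilde u\in L^{1/\alpha}$. But $W(0,s)<0$ if $f\le0$ and $f\ne0$. This proves the first claim.

For the second claim take $f=-2\Gamma(\alpha)(1-x)^{-\alpha}1_{(0,1-\varepsilon)}$, so that
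\[
\|f\|_{1/\alpha}^{1/\alpha}=(2\Gamma(\alpha))^{1/\alpha}\log(1/\varepsilon).
\]
For $1-\varepsilon\le x\le1$,
\[
-W_0(x)=2\int_0^{1-\varepsilon}(x-z)^{\alpha-1}(1-z)^{-\alpha}dz\ge2\int_0^{1-\varepsilon}\frac{dz}{1-z}=2\log\frac1\varepsilon .
\]
Hence $e^{-W(0,s)}\ge G_s(1)/\varepsilon$, and $|W(0,s)|\ge\frac12\log(1/\varepsilon)$ for small $\varepsilon$.
\end{proof}

\subsection{The case $k(t)=t$}
For this choice, considered in \cite[Section 4.1]{ADGS}, $y_1$ and $y_2$ are positive multiples of
\[
\sqrt t\;\mathsf J_{-1/3}\Big(\tfrac{2\sqrt2}3\,t^{3/2}\Big)\qquad\text{and}\qquad\sqrt t\;\mathsf J_{1/3}\Big(\tfrac{2\sqrt2}3\,t^{3/2}\Big),
\]
where $\mathsf J_\nu$ is the Bessel function of the first kind. Let $j_\nu$ be its first positive zero. By Theorem \ref{general}, no solution of \eqref{eq}, whatever its data, exists beyond
\[
T_c=\big(3j_{1/3}/2\sqrt2\big)^{2/3}.
\]
By Theorem \ref{main}, every datum $u_0\in L^p(0,\infty)$ with $1/\alpha\le p<\infty$ produces a solution that blows up at the same time
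\[
T_{y_1}=\big(3j_{-1/3}/2\sqrt2\big)^{2/3},
\]
with the profile \eqref{profile}. This time depends neither on $\alpha$ nor on the size of $u_0$.

\section{Conclusions}
The harmonic oscillator governs all solutions of the forced fractional Burgers equation, and not only the polynomial ones. It fixes their lifespan and, for Lebesgue perturbations of polynomial data, their blow-up profile. The fractional order enters through the exponent $1/\alpha$. Above it, perturbations of any size obey linear bounds. At it, they obey a sharp superlinear bound in the weak space. Below it, the initial value problem is ill posed. Our estimates use the homogeneous condition \eqref{bc}, and we have not treated their extension to non-homogeneous boundary data.

\appendix
\section{}
For $0<\gamma<1$, the Riemann--Liouville integral and the Caputo derivative are
\[
J^\gamma g(x)=\frac1{\Gamma(\gamma)}\int_0^x(x-z)^{\gamma-1}g(z)\,dz,\qquad D^\gamma g=J^{1-\gamma}g' .
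\]
We have used that $J^\gamma$ is injective on $L^1_{\rm loc}$, that $J^\gamma J^\delta=J^{\gamma+\delta}$, and that
\[
J^\gamma x^\delta=\frac{\Gamma(\delta+1)}{\Gamma(\delta+\gamma+1)}\,x^{\delta+\gamma},\qquad\delta>-1;
\]
see \cite{SKM}. Part (ii) of the next lemma is a form of Trudinger's inequality \cite{Tr}. We include the proof because the dependence on the norm matters.

\begin{lemma}\label{trud}
Let $\mathcal R_Ig(x)=\int_I|x-z|^{\alpha-1}|g(z)|\,dz$, with all norms taken on $I$.

{\rm(i)} If $q>1/\alpha$, then $\mathcal R_Ig\le C|I|^{\alpha-1/q}\|g\|_q$ on $I$.

{\rm(ii)} $\log\av{e^{\mathcal R_Ig}}I\le C\big(\|g\|_{1/\alpha}+\|g\|_{1/\alpha}^{1/\alpha}\big)$.

{\rm(iii)} $\av{(\mathcal R_Ig)^n}I^{1/n}\le Cn\,\|g\|_{1/\alpha,\infty}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By scaling we may assume $|I|=1$. Part (i) is H\"older's inequality. In the moment bounds below it suffices to treat large $n$, again by H\"older's inequality.

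If $1/r=1-\alpha+1/n$, the norm of $|x|^{\alpha-1}$ in $L^r(-1,1)$ is $(2n/r)^{1/r}\le Cn^{1-\alpha}$. Young's inequality gives $\|\mathcal R_Ig\|_n\le Cn^{1-\alpha}\|g\|_{1/\alpha}$. Since $n^n\le e^nn!$,
\[
\av{e^{\mathcal R_Ig}}I\le\sum_{n\ge0}\frac{\tau^n}{(n!)^\alpha},\qquad\tau=C\|g\|_{1/\alpha}.
\]
For $\tau\le1$ the series is at most $1+C\tau$. For every $\tau$ it is at most $2\exp(\alpha(2\tau)^{1/\alpha})$, because $(2\tau)^{n/\alpha}/n!\le\exp((2\tau)^{1/\alpha})$. This proves (ii).

For (iii), take $1/r=1-\alpha+1/(2n)$ and $1/r_0=\alpha+1/(2n)$. The decreasing rearrangement of $g$ is at most $x^{-\alpha}\|g\|_{1/\alpha,\infty}$, so $\|g\|_{r_0}\le Cn^\alpha\|g\|_{1/\alpha,\infty}$. The kernel has $L^r$ norm at most $Cn^{1-\alpha}$, and Young's inequality concludes the proof.
\end{proof}

\end{document}
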